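\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\cyc}{\operatorname{cyc}}
\title[Product Formulas for Non-Colliding Walks]{Product Formulas for Many Non-Colliding Random Walks on an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.} Grabiner expressed the number of walks in an alcove of $\tilde C_n$, or of $n$ non-colliding walks on the interval $(0,m)$, by $n\times n$ determinants. We evaluate these determinants as products, with a relative error which is uniform in $n$, $m$ and both endpoints. The known asymptotic formulas, proved for fixed $n$ and $m$, must be corrected by a factor which can be nearly exponential in $n$. We find this factor and show that our error term is sharp. In continuous time, we also find the total probability of no collision as the number of particles grows, and the cutoff profile of the walks conditioned to survive.

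\section{Introduction}

In the {\em gambler's ruin problem}, a particle walks on an interval until it meets an end. The number of surviving walks between two points is a finite trigonometric sum, whose first term dominates for long walks. If there are $n$ particles which must also avoid each other, they form a single walk in the alcove $m>x_1>\cdots>x_n>0$, and the reflection arguments of Karlin and McGregor~\cite{KM} and Gessel and Zeilberger~\cite{GZ} apply.

Grabiner~\cite[Section 5]{Gr} used them to compute the number $b_{\eta\lambda,k}$ of $k$-step walks from $\eta$ to $\lambda$ in this alcove. For the {\em coordinate steps} $\pm e_i$, with $m$, $\eta$, $\lambda$ integral, his formula for $g_{\eta\lambda}(x)=\sum_k b_{\eta\lambda,k}x^k/k!$ becomes, after combining equal terms,
\begin{equation}\label{det}
g_{\eta\lambda}(x)=\det_{n\times n}\left|\frac2m\sum_{0<r<m}
\sin\frac{\pi r\eta_i}{m}\sin\frac{\pi r\lambda_j}{m}\,e^{2x\cos(\pi r/m)}\right|.
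\end{equation}
For the {\em diagonal steps} $\pm\frac12e_1\cdots\pm\frac12e_n$, let $2m$, all $2\eta_i$ and all $\lambda_j-\eta_i-k/2$ be integers, with $k\ge1$. Then $b_{\eta\lambda,k}$ is the same determinant with $(2\cos(\pi r/2m))^k$ in place of the exponential.

Grabiner also asked for the asymptotic probability of no collision. Krattenthaler, Guttmann and Viennot~\cite{KGV} and Krattenthaler~\cite{Kr} found the asymptotics, for fixed and free endpoints, as $k\to\infty$ with $n$ and $m$ fixed. Baik and Jenkins~\cite{BJ} let $n$ and $m$ grow, for packed endpoints and the much shorter times at which the walks first feel the far wall. On the circle, Ben-Hamou and Tarrago~\cite{BT} proved a cutoff for the conditioned walks when the density of particles stays away from $0$ and $1$, in analogy with M\'eliot's theorem for compact groups~\cite{Me}. They note that no mixing times are known for the symplectic analogue, which is the interval.

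We give a formula in which $n$, $m$, $\eta$ and $\lambda$ are all free to vary. Put
\begin{gather*}
\phi(\eta)=\Bigl(\frac2m\Bigr)^{n/2}\prod_i\sin\frac{\pi\eta_i}{m}
\prod_{i<j}\Bigl(2\cos\frac{\pi\eta_j}{m}-2\cos\frac{\pi\eta_i}{m}\Bigr),
\qquad a(\eta)=\sum_i2\cos\frac{\pi\eta_i}{m},\\
\Lambda=\sum_{r=1}^n2\cos\frac{\pi r}{m},\qquad
\gamma=2\cos\frac{\pi n}{m}-2\cos\frac{\pi(n+1)}{m}.
\end{gather*}
For coordinate steps, assume $m\ge5$ and $n\le m-2$, and let $N=\min(n,m-1-n)$. For diagonal steps, fix $\delta>0$, assume $n+1\le(1-\delta)m$, and let $N=n$. There are three cases.
\begin{enumerate}
\item[(a)] Coordinate steps, with $k\equiv\sum(\lambda_i-\eta_i)\pmod2$:
\[Z=b_{\eta\lambda,k},\qquad B=2\Lambda^k,\qquad q=(1-\gamma/\Lambda)^k.\]
\item[(b)] Coordinate steps, with $x>0$:
\[Z=g_{\eta\lambda}(x),\qquad B=e^{x\Lambda},\qquad q=e^{-x\gamma}.\]
\item[(c)] Diagonal steps:
\[Z=b_{\eta\lambda,k},\qquad B=\prod_{r=1}^n\Bigl(2\cos\frac{\pi r}{2m}\Bigr)^k,\qquad
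q=\Bigl(\frac{\cos(\pi(n+1)/2m)}{\cos(\pi n/2m)}\Bigr)^k.\]
\end{enumerate}

\begin{thm}\label{main}
Let $L=\log(1/q)$. There are constants $c_0,C>0$, absolute in cases {\rm(a)} and {\rm(b)} and depending only on $\delta$ in case {\rm(c)}, such that if $L\ge1$ and $qNL\le c_0$, then for all $\eta$ and $\lambda$,
\begin{equation}\label{product}
Z=B\,\phi(\eta)\phi(\lambda)\exp\bigl(q\,a(\eta)a(\lambda)+\varepsilon\bigr),
\qquad|\varepsilon|\le C\bigl((qNL)^2+q\bigr).
\end{equation}
\end{thm}

For fixed $n$ and $m$, this gives the formula $Z\sim B\phi(\eta)\phi(\lambda)$ of~\cite{KGV,Kr}. As $N\to\infty$, the largest $|a(\eta)|$ has order $N$, so that formula holds uniformly only when $qN^2\to0$. In case (a), $L=(\pi^2k/m^2)(1+O(1/N))$, and the older formula needs
\[k=(m/\pi)^2(2\log N+s),\qquad s\to\infty.\]
The product~\eqref{product} is already asymptotically exact for
\[k=(m/\pi)^2(\log N+\log\log N+s),\qquad s\to\infty.\]
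In the range of the theorem, the new exponent can have either sign and can reach order $N/\log N$. We show in Section~\ref{proof} that the term $(qNL)^2$ cannot be improved. Theorem~\ref{free} then answers Grabiner's question for many particles in continuous time, and gives the cutoff profile on the interval at every density.

The difficulty in Theorem~\ref{main} is cancellation. The determinant expands into terms of total size about $\exp|qa(\eta)a(\lambda)|$, and their sum can be the reciprocal of this. We therefore expand its logarithm. The expansion by Jucys--Murphy elements and connected factorizations comes from Goulden, Guay-Paquet and Novak~\cite{GGN} and Guay-Paquet and Harnad~\cite{GH}. The idea of truncating such a series at a degree comparable to the rank, and then using complex analysis, comes from Novak's work on unitary integrals~\cite{No}. We extend the expansion to symplectic characters, and bound it for general weights by a rescaling argument.

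\section{Expansion in symplectic characters}

For coordinate steps, the empty sites also perform non-colliding walks. Exchanging particles and empty sites preserves $Z$, $\Lambda$ and $\gamma$, and changes the sign of $a$. It also preserves $\phi$, which is the positive unit eigenvector of the adjacency matrix. We may thus assume $n\le(m-1)/2$. In all cases we now have $N=n$ and $n+1\le(1-\delta)m$, with $\delta=1/3$ for coordinate steps. The positive constants $c$, $C$ below depend only on $\delta$, and may change from line to line.

Call a partition $\mu$ {\em admissible} if it has at most $n$ parts and $\mu_1+n<m$. Let $R_\mu$ be the set of the numbers $r_i=\mu_i+n+1-i$, and put
\[
\chi_\mu(\eta)=\frac{\det|\sin(\pi r_i\eta_j/m)|}{\det|\sin(\pi(n+1-i)\eta_j/m)|},
\qquad\Lambda_\mu=\sum_{r\in R_\mu}2\cos\frac{\pi r}{m}.
\]
By Weyl's formula, $\chi_\mu$ is the irreducible character of $Sp(2n)$ at the eigenvalues $e^{\pm\pi i\eta_j/m}$, and the denominator is $\pm(m/2)^{n/2}\phi(\eta)$. In particular, $\chi_{(1)}=a$. For coordinate steps, the $\phi\chi_\mu$ are an orthonormal eigenbasis of the adjacency matrix $T$, with eigenvalues $\Lambda_\mu$.

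The Cauchy--Binet formula applied to~\eqref{det} gives
\begin{equation}\label{F}
Z=B\phi(\eta)\phi(\lambda)F,\qquad
F=\sum_{\mu\text{ admissible}}w_\mu\chi_\mu(\eta)\chi_\mu(\lambda).
\end{equation}
In cases (b) and (c), $w_\mu=\exp(-\sum E(j-i))$, summed over the cells $(i,j)$ of $\mu$, where respectively
\[
E(t)=4x\sin\frac{\pi}{2m}\sin\frac{\pi(n+t+\frac12)}{m},\qquad
E(t)=\frac{k\pi}{2m}\int_{n+t}^{n+t+1}\tan\frac{\pi s}{2m}\,ds.
\]
Indeed, adding a cell with $j-i=t$ moves an element of $R_\mu$ from $n+t$ to $n+t+1$. Note that $E(0)=L$.

In case (a), we take the coefficient of $x^k/k!$. Replacing every $r$ by $m-r$ negates $\Lambda_\mu$, and multiplies $\chi_\mu(\eta)\chi_\mu(\lambda)$ by $(-1)^k$. The terms with $\Lambda_\mu<0$ therefore repeat those with $\Lambda_\mu>0$, and \eqref{F} holds with $w_\mu=\max(\Lambda_\mu/\Lambda,0)^k$.

In case (b) we also allow complex $x$ with $|\Im x|\le\Re x$; we then put $L=\gamma\Re x$ and $q=e^{-L}$. We need two properties of $E$, with a constant $\kappa=\kappa(\delta)\in(0,\frac12]$.
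\begin{enumerate}
\item[(E1)] $E$ is holomorphic on $|t|\le\kappa n$, and $|E(t)|\le L/\kappa$ there.
\item[(E2)] $\Re\sum_{t=1}^uE(\pm t)\ge\kappa Lu$, if an admissible partition has a cell with $j-i=\pm u$.
\end{enumerate}
For (E1), the sine or tangent is $O(n/m)$ on this disc, and is at least $cn/m$ when $t=0$. For (E2), concavity of the sine and the inequality $\tan s\ge s$ give, for the relevant $t\ge0$,
\[
\Re E(t)\ge cL\Bigl(1-\frac{t}{m-n-\frac12}\Bigr),\qquad
\Re E(-t)\ge cL\Bigl(1-\frac{t}{n+\frac12}\Bigr).
\]
The factors in parentheses have average at least $\frac12$ over $1\le t\le u$. (In case (c), we simply have $E(t)\ge L$ for $t\ge0$.)

By (E1) and Cauchy's estimate,
\begin{equation}\label{lip}
|E(t)-E(0)|\le CL|t|/n\qquad(|t|\le\kappa n/2).
\end{equation}
Splitting $\mu$ into its diagonal hooks and using (E2), we get
\begin{equation}\label{crude}
|w_\mu|\le q^{1+\kappa(|\mu|-1)}\qquad(\mu\ne\emptyset).
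\end{equation}
This also holds in case (a), since $\Lambda-\Lambda_\mu\ge\gamma(1+\kappa(|\mu|-1))$ and $1-tu\le(1-u)^t$ for $t\ge1$, $0\le u\le1$.

\section{Absolute bounds}

Let $D_\mu=s_\mu(1^{2n})$ be the dimension of the representation of $GL(2n)$ with highest weight $\mu$. It is at least the dimension of the symplectic representation, so $|\chi_\mu|\le D_\mu$.

\begin{lem}\label{abs}
Consider case {\rm(b)} or {\rm(c)}. Fix $z\ge1$ and $K>0$, and let $L$ be sufficiently large in terms of $z$ and $\delta$. Then
\begin{gather}
\sum_\mu e^{|\mu|}|w_\mu|D_\mu^2\le\exp\bigl(C(1+qn^2)\bigr),\label{abs2}\\
\sum_\mu z^{|\mu|}|w_\mu|D_\mu\le C(K,z,\delta)\qquad\text{if }qn\le K.\label{abs1}
\end{gather}
\end{lem}

{\em Proof.} Write $\mu=(u_1,\ldots,u_\ell\mid u'_1,\ldots,u'_\ell)$ in Frobenius notation. Put
\[W_\pm(u)=\exp\Bigl(-\Re\sum_{t=1}^uE(\pm t)\Bigr),\qquad A(u)=(2n+u)^u/u!.\]
The hook lengths along an arm or leg of length $u$ have product at least $u!$. With the hook-content formula, this gives
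\[
|w_\mu|=\prod_iqW_+(u_i)W_-(u'_i),\qquad D_\mu\le\prod_i2nA(u_i)A(u'_i).
\]
The arms are distinct, and so are the legs. Dropping the condition that they are equal in number, we have for $p=1,2$
\begin{equation}\label{hooks}
\sum_\mu z^{|\mu|}|w_\mu|D_\mu^p\le\prod_\pm\prod_{u}
\Bigl(1+\sqrt{zq(2n)^p}\;z^uW_\pm(u)A(u)^p\Bigr).
\end{equation}
If $u\le n/L$, then $W_\pm(u)\le(Cq)^u$ by~\eqref{lip}, and $A(u)\le(3n)^u/u!$. If $u>n/L$, then $W_\pm(u)\le q^{\kappa u}$ and $A(u)\le(9L)^u$. For large $L$, the sum of $z^uW_\pm(u)A(u)^p$ over $u>n/L$ is thus at most $1$.

For $p=1$, the logarithm of~\eqref{hooks} is at most $2\sqrt{2zK}(e^{CzK}+1)$, which proves~\eqref{abs1}. For $p=2$ and $z=e$, it is at most
\[2y+2\sum_{u\ge0}\log\bigl(1+y^{2u+1}/u!^2\bigr),\qquad y^2=Cqn^2.\]
Each term with $u\le10y$ is at most $\log(1+ye^{2y})\le3y$. Each later term is at most $y(e/10)^{2u}$. The total is $O(1+y^2)$. $\qed$

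\section{The logarithm of the character sum}

Put $\xi_j(\eta)=\sum_i2\cos(j\pi\eta_i/m)+(1+(-1)^j)/2$. Thus $\xi_1=a$ and $|\xi_j|\le3n$. The symplectic Cauchy identity~\cite{KT}, in variables $y_1,\ldots,y_n$ with power sums $p_j$, is
\[
\sum_{\ell(\mu)\le n}\chi_\mu(\eta)s_\mu(y)
=\frac{\prod_{i<j}(1-y_iy_j)}{\prod_{i,j}(1-2y_j\cos(\pi\eta_i/m)+y_j^2)}
=\exp\sum_{j\ge1}\frac{\xi_jp_j-p_j^2/2}{j}.
\]

A {\em pairing} of a permutation $\sigma$ matches some of its cycles in pairs of equal length. Its weight has a factor $-j$ for each pair of $j$-cycles, and $\xi_j(\eta)$ for each unpaired $j$-cycle. Let $H_\sigma(\eta)$ be the total weight of the pairings of $\sigma$. Expanding the exponential gives $\sum_d\frac1{d!}\sum_{\sigma\in S_d}H_\sigma p_\sigma$. Therefore, if $\psi^\mu$ is the irreducible character of $S_d$, where $d=|\mu|$,
\begin{equation}\label{frob}
\chi_\mu(\eta)=\frac1{d!}\sum_{\sigma\in S_d}\psi^\mu(\sigma)H_\sigma(\eta).
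\end{equation}
For the identity permutation, $H_\sigma$ is the monic Hermite polynomial $\He_d(a)$.

\begin{lem}\label{conn}
Let $\rho(t)=1+\sum_{j\ge1}\rho_jt^j$, where $|\rho_j|\le h^j$ and $h\ge1/n$. Let $D=\lfloor1/2h\rfloor$. For $d\le D$, define $\tau_d$ and $K_d$ by
\[
\tau_d=\sum_{|\mu|=d}\chi_\mu(\eta)\chi_\mu(\lambda)\prod_{(i,j)\in\mu}\rho(j-i),\qquad
\sum_{d=0}^D\tau_dz^d\equiv\exp\sum_{d=1}^DK_dz^d\pmod{z^{D+1}}.
\]
Then $|K_d|\le h^{-2}(Ch^2n^2d)^d$.
\end{lem}

{\em Proof.} Let $J_k=\sum_{i<k}(i\,k)$. By the theorem of Jucys~\cite{Ju}, the central element $\rho(J_1)\cdots\rho(J_d)=\sum_\omega z_\omega\omega$ acts in the representation $\mu$ as the scalar $\prod_{(i,j)\in\mu}\rho(j-i)$. Its series converges absolutely, since $dh\le\frac12$. From~\eqref{frob} and the orthogonality of characters,
\[
\tau_d=\frac1{d!}\sum_{\sigma,\omega\in S_d}z_\omega H_\sigma(\eta)H_{\omega\sigma}(\lambda).
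\]
Thus $d!\,\tau_d$ is the total weight of {\em diagrams} on $\{1,\ldots,d\}$. A diagram consists of a permutation $\sigma$, a word $\omega_k$ in the transpositions $(i\,k)$, $i<k$, for each $k$, a pairing of $\sigma$, and a pairing of $\sigma'=\omega_1\cdots\omega_d\sigma$. Its weight is $\prod_k\rho_{|\omega_k|}$ times the weights of the two pairings.

Join two points if they lie in one cycle of $\sigma$, in one transposition, or in two paired cycles. A diagram is the same as a set partition with a connected diagram on each block, the blocks carrying their induced orders. The weight is multiplicative over blocks. By the exponential formula, $d!\,K_d$ is the total weight of the connected diagrams.

Consider a connected diagram with $r$ transpositions, and with $p$ pairs and $u$ unpaired cycles in $\sigma$ and $\sigma'$ together. We claim that
\begin{equation}\label{euler}
u\le r+2.
\end{equation}
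Suppose that $\sigma$ and the transpositions generate a group with $o$ orbits. Multiply $\sigma$ by the transpositions one at a time. Each changes the number of cycles by $\pm1$. Exactly $\cyc\sigma-o$ of them join two orbits of the group generated so far, and each of these lowers the number of cycles. Hence $\cyc\sigma+\cyc\sigma'\le r+2o$. Connectedness requires $p\ge o-1$, and \eqref{euler} follows.

Now let $s=1/(2dh)\ge1$. By~\eqref{euler},
\[(3n)^uh^r\le s^2(3n/s)^u(sh)^r=s^2(6hnd)^u(2d)^{-r}.\]
After this rescaling we can afford to sum over all diagrams, connected or not. A $j$-cycle has at most $d/j$ possible partners. The rescaled absolute weights of the pairings of $\sigma$ therefore add up to at most $Y^{\cyc\sigma}$, where $Y=6hnd+d\le7hnd$. For $\sigma'$ they add up to at most $Y^d$. The words contribute at most
\[\prod_{k=1}^d\Bigl(1-\frac{k-1}{2d}\Bigr)^{-1}\le2^d.\]
Finally, $\sum_\sigma Y^{\cyc\sigma}=Y(Y+1)\cdots(Y+d-1)$. We get $|K_d|\le s^2(2Y(Y+d))^d/d!$, which implies the stated bound. $\qed$

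\section{The product formula}\label{proof}

{\em Proof of Theorem~\ref{main}.} Write $\beta=qnL$, $a=a(\eta)$ and $a'=a(\lambda)$. Since $L\ge1$ and $Le^{-L}\le c_0$, we can make $L$ as large as we wish by decreasing $c_0$. We will prove
\begin{equation}\label{goal}
F=\exp\bigl(w_{(1)}aa'+O(\beta^2+q)\bigr),
\end{equation}
including complex $x$ in case (b). In the three real cases, $w_{(1)}=q$.

First suppose that $L\ge(4/\kappa)\log n$, so that $n^4q^\kappa\le1$. The Cauchy identity for Schur functions gives $\sum_{|\mu|=d}D_\mu^2\le(4n^2)^d$. By~\eqref{crude}, in all three cases,
\[
|F-1-w_{(1)}aa'|\le\sum_{d\ge2}q^{1+\kappa(d-1)}(4n^2)^d\le32q.
\]
Since $|w_{(1)}aa'|^2\le16q^2n^4\le16q$, this proves~\eqref{goal}.

From now on, $L<(4/\kappa)\log n$, so $n/L^2$ is as large as we wish. Consider cases (b) and (c), and let $\rho(t)=e^{E(0)-E(t)}$. By~\eqref{lip}, $|\rho|\le2$ on a disc of radius $cn/L$. Lemma~\ref{conn} thus applies with $h=C_1L/n$, for a constant $C_1\ge1$. Every partition of size at most $D$ is admissible, since $D\le\delta n$. Put
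\[
F(z)=\sum_\mu z^{|\mu|}w_\mu\chi_\mu(\eta)\chi_\mu(\lambda),\qquad
P(z)=\sum_{d=1}^DK_d\,(w_{(1)}z)^d.
\]
Then $F(z)-e^{P(z)}$ vanishes to order $D+1$ at $0$, and $K_1=aa'$.

For $|z|\le e$, the $d$th term of $P$ is at most $(n/L)^2(CqL^2d)^d$ in absolute value. We have $CqL^2D\le C\beta\le\frac12$, so for $d_0=2,3$,
\begin{equation}\label{tail}
\sum_{d=d_0}^D|K_d(w_{(1)}z)^d|\le C(n/L)^2(qL^2)^{d_0}\sum_{d\ge d_0}d^{d_0}2^{-d}
\le C\beta^2(qL^2)^{d_0-2}.
\end{equation}
In particular, $|P(z)|\le C(1+qn^2)$. By~\eqref{abs2} and the Schwarz lemma on $|z|\le e$,
\[
|F(1)e^{-P(1)}-1|\le\exp\bigl(-(D+1)+C(1+qn^2)\bigr).
\]
Here $D+1\ge n/(2C_1L)$, while $qn^2\le c_0n/L$. For small $c_0$, the right side is at most $Ce^{-n/(4C_1L)}\le q$. Hence
\begin{equation}\label{logF}
F=\exp\bigl(P(1)+O(q)\bigr),
\end{equation}
and \eqref{tail} with $d_0=2$ gives~\eqref{goal}.

Case (a) remains. Let $G(x)$ denote the sum $F$ of case (b). Laplace inversion gives, for real $u$,
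\[
\max(u,0)^k=\int_{-\infty}^\infty e^{(k+is)(u-1)}\,d\omega(s),\qquad
d\omega=\frac{k!\,e^{k+is}}{2\pi(k+is)^{k+1}}\,ds.
\]
With $x=(k+is)/\Lambda$, we get $F=\int G(x)\,d\omega$, as well as $\int d\omega=1$ and $\int e^{-x\gamma}d\omega=q$. By Stirling's formula, $|d\omega|\le Ck^{-1/2}e^{-s^2/4k}ds$ for $|s|\le k$, and the range $|s|>k$ has absolute mass $O(e^{-k/4})$.

Since $\gamma=4\sin^2(\pi/2m)(\Lambda+1)$, the number $k$ has order $Lm^2$, and $\gamma\Re x=L+O(L/m^2)$. Thus $y=(e^{-x\gamma}-q)aa'$ satisfies $\int y\,d\omega=0$ and
\[
|y|\le Cqn^2L\Bigl(\frac1{m^2}+\frac{|s|}{k}\Bigr)\le C\beta\Bigl(1+\frac{|s|}{\sqrt k}\Bigr).
\]
For $|s|\le k$, case (b) of~\eqref{goal} gives
\[
G(x)e^{-qaa'}=1+y+O\bigl((\beta^2+q)e^{C|s|/\sqrt k}\bigr),
\]
and the error integrates to $O(\beta^2+q)$. For $|s|>k$, we use~\eqref{abs2}, which depends only on $\Re x$. It shows that $G(x)e^{-qaa'}$ is $O(e^{Cn})$, as is $1+y$. As $k\ge cLn^2$, this range contributes $O(e^{-k/5})=O(q)$. Hence $Fe^{-qaa'}=1+O(\beta^2+q)$. $\qed$

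The same computation shows that the error term is sharp. Take case (c), and let $n\to\infty$ with $\beta$ tending to a limit in $(0,c_0)$. Then $L\sim\log n$. From~\eqref{frob}, $\chi_{(2)}$ and $\chi_{(1,1)}$ are $(a^2-1\pm\xi_2)/2$, so
\[
K_2=\frac{\rho(1)+\rho(-1)-2}{4}(aa')^2+O(n^2L)=\frac14\bigl(E'(0)aa'\bigr)^2+O(n^2L).
\]
Here we used $\rho''(0)=E'(0)^2-E''(0)$ and $E''(0)=O(L/n^2)$. By~\eqref{logF} and~\eqref{tail} with $d_0=3$,
\[\varepsilon=\tfrac14\bigl(qE'(0)aa'\bigr)^2+o(1).\]
Now $E'(0)\ge k(\pi/2m)^2\ge cL/n$. For even $k$ and $\eta=\lambda=(n,\ldots,1)$, we have $a=a'\ge cn$, and so $\varepsilon\ge c\beta^2$.

\section{The total probability of no collision, and the conditioned walks}

Let each particle jump left and right at rate $1$. The probability of going from $\eta$ to $\lambda$ in time $x$, without a collision or a visit to $0$ or $m$, is $e^{-2nx}g_{\eta\lambda}(x)$. The walks conditioned to survive forever form a Markov chain with transition probabilities
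\[P_x(\eta,\lambda)=e^{-x\Lambda}g_{\eta\lambda}(x)\phi(\lambda)/\phi(\eta)=F\,\phi(\lambda)^2,\]
and stationary law $\phi^2$.

Put $\zeta_r=\cos(\pi r/m)$. Let $v(r)=\cot(\pi r/2m)$ for odd $r$, and $v(r)=\sin(\pi r/m)$ for even $r$. For an $n$-element set $R$, put
\[
S(R)=\Bigl(\frac2m\Bigr)^{n/2}\prod_{r\in R}v(r)\prod_{\substack{r,s\in R\\ r<s}}(\zeta_r-\zeta_s)^{(-1)^{r+s}}.
\]

\begin{thm}\label{free}
In case {\rm(b)}, let $n,m,x,\eta$ vary so that $N\to\infty$, $qN$ is bounded, and $qa(\eta)\to\alpha$. Then the probability of survival up to time $x$ is asymptotic to
\[e^{(\Lambda-2n)x}\,\phi(\eta)\,S(\{1,\ldots,n\})\,e^{\alpha^2/2}.\]
The total variation distance from $P_x(\eta,\cdot)$ to $\phi^2$ tends to $\erf(|\alpha|/\sqrt8)$.
\end{thm}

The leading term for fixed $n$ and $m$ lacks the factor $e^{\alpha^2/2}$. To find this factor, we need the averages
\[M_\mu=\sum_\lambda\phi(\lambda)\chi_\mu(\lambda)\Big/\sum_\lambda\phi(\lambda).\]
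Let $f^\mu$ be the number of standard tableaux of shape $\mu$.

\begin{lem}\label{mom}
We have $\sum_\lambda\phi(\lambda)=S(\{1,\ldots,n\})$. For $n\le(m-1)/2$, we have $|M_\mu|\le C^{|\mu|}$, and as $n\to\infty$, the sum $I_d=\sum_{|\mu|=d}f^\mu M_\mu$ tends to $(d-1)!!$ for even $d$ and to $0$ for odd $d$.
\end{lem}

{\em Proof.} We first evaluate the sums. By the minor summation formula~\cite{St}, $\sum_\lambda\det|\sin(\pi r_i\lambda_j/m)|$ is, up to sign, the Pfaffian of
\[Q(r,s)=\sum_{0<i,j<m}\sgn(j-i)\sin\frac{\pi ri}{m}\sin\frac{\pi sj}{m},\qquad r,s\in R_\mu.\]
For odd $n$, the matrix is bordered by the sums $\sum_i\sin(\pi ri/m)$, which are $v(r)$ for odd $r$ and $0$ for even $r$. The symmetry $(i,j)\mapsto(m-i,m-j)$ shows that $Q(r,s)=0$ if $r+s$ is even. For $r$ odd and $s$ even, the sum over $j$ is $\cot(\pi s/2m)(\cos(\pi si/m)-1)$. Summing over $i$ gives
\[
Q(r,s)=\cot\frac{\pi s}{2m}\Bigl(\frac{\sin(\pi r/m)}{\zeta_s-\zeta_r}-\cot\frac{\pi r}{2m}\Bigr)
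=\frac{v(r)v(s)}{\zeta_s-\zeta_r}.
\]
The Pfaffian therefore vanishes unless $R_\mu$ has $\lceil n/2\rceil$ odd elements. In that case it is a Cauchy determinant, with an extra constant column for odd $n$, and $|\sum_\lambda\phi\chi_\mu|=S(R_\mu)$. This proves the first assertion.

Next suppose $M_\mu\ne0$. Let $R^+=R_\mu\setminus R_\emptyset$ and $R^-=R_\emptyset\setminus R_\mu$. These sets have the same size $\ell\le\sqrt{|\mu|}$ and the same number of odd elements, and the sums of their elements differ by $|\mu|$. Put $\iota_r=\pm(-1)^r$ for $r\in R^\pm$, and
\[\Psi(r)=v(r)\prod_{1\le s\le n,\ s\ne r}|\zeta_r-\zeta_s|^{(-1)^{r+s}}.\]
Then
\begin{equation}\label{ratio}
|M_\mu|=\frac{\prod_{r\in R^+}\Psi(r)}{\prod_{r\in R^-}\Psi(r)}
\prod_{\substack{r,s\in R^+\cup R^-\\ r<s}}|\zeta_r-\zeta_s|^{\iota_r\iota_s}.
\end{equation}
Consecutive gaps $\zeta_r-\zeta_{r+1}$ have ratios in $[\frac12,2]$, and the gap at $r=n$ is $\gamma/2$. Exactly $\ell$ of the $\iota_r$ are positive. The last product in~\eqref{ratio} is thus the absolute value of an $\ell\times\ell$ Cauchy determinant, whose row $r$ has entries at most $2^{|r-n|+2}/\gamma$ in absolute value. It is at most $\ell!\,C^{|\mu|}\gamma^{-\ell}$, and $\ell!\le2^{|\mu|}$.

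For the first factor, compare $\Psi(r+2)$ with $\Psi(r)$. We have $v(r+2)\le3v(r)$. The function $\log|(\zeta_{r+2}-\zeta_s)/(\zeta_r-\zeta_s)|$ of $s$ is bounded by $\log7$ for $s\ne r,r+2$. It is monotone and of constant sign on each of the ranges $s<r$ and $s>r+2$, so its alternating sums are bounded. The factors with $s=r$ and $s=r+2$ cancel or are absent, unless $r\le n<r+2$; in that case a factor $\zeta_r-\zeta_{r+2}\le C\gamma$ remains. Match the elements of $R^-$ with elements of $R^+$ of the same parity, and move from one to the other in steps of $2$. This bounds the first factor by $C^{|\mu|}\gamma^\ell$. Hence $|M_\mu|\le C^{|\mu|}$.

Finally, fix $\mu$ and let $n\to\infty$. The symplectic Pieri rule says that $a\chi_\mu=\sum\chi_\nu$, over all $\nu$ obtained by adding or removing one cell. Sum the function $(Ta-aT)(\phi\chi_\mu)$ over the alcove, where $a$ acts by multiplication. Using the eigenvalues on one side and the symmetry of $T$ on the other gives
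\[
\sum_\nu(\Lambda_\nu-\Lambda_\mu)\sum_\lambda\phi(\lambda)\chi_\nu(\lambda)
=\sum_\lambda\phi(\lambda)\chi_\mu(\lambda)\sum_{\lambda'\sim\lambda}\bigl(a(\lambda)-a(\lambda')\bigr).
\]
If all $2n$ steps were allowed, the innermost sum would be $(2-2\cos(\pi/m))a(\lambda)$. The two steps blocked by a pair of adjacent particles cancel, and a step into a wall contributes $O(m^{-2})$. The innermost sum is therefore $O((1+|a(\lambda)|)/m^2)$.

By~\eqref{frob}, the $\chi_\nu$ are polynomials in the $\xi_j$ with coefficients independent of $n$ and $m$. They form a basis, since their leading parts are the Schur functions. Thus $\chi_\mu^2$ and $a^2$ are fixed linear combinations of the $\chi_\nu$, and have bounded averages with the weight $\phi$. So does $|\chi_\mu|(1+|a|)$. Since $\gamma\ge cn/m^2$, and $\Lambda_\nu-\Lambda_\mu=\mp\gamma(1+O(1/n))$ by~\eqref{lip}, we obtain
\[\sum_{\nu=\mu+\text{cell}}M_\nu-\sum_{\nu=\mu-\text{cell}}M_\nu=O_\mu(1/n).\]
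Multiply by $f^\mu$ and sum over $|\mu|=d$. The branching rules give $I_{d+1}=dI_{d-1}+o(1)$, with $I_0=1$ and $I_1=o(1)$. $\qed$

{\em Proof of Theorem~\ref{free}.} As before, we may assume $n=N$. Let $u_\mu=w_\mu\chi_\mu(\eta)$. We claim that for fixed $\mu$ of size $d$,
\begin{equation}\label{ulim}
u_\mu\to\alpha^df^\mu/d!.
\end{equation}
If $L\le\sqrt n$, then $w_\mu\sim q^d$ by~\eqref{lip}. In~\eqref{frob}, every $\sigma$ other than the identity has $H_\sigma=O_d(n^{d-1})$, while $q^d\He_d(a(\eta))\to\alpha^d$. If $L>\sqrt n$, then $\alpha=0$, and $u_\mu\to0$ for $d>0$ by~\eqref{crude}. This proves~\eqref{ulim}. By~\eqref{abs1}, $\sum_\mu z^{|\mu|}|u_\mu|$ stays bounded for every fixed $z$.

Summing~\eqref{F} over $\lambda$, we see that the survival probability is
\[e^{(\Lambda-2n)x}\phi(\eta)S(\{1,\ldots,n\})\sum_\mu u_\mu M_\mu,\]
where $n$ in the first factor is the original number of particles. Since $|M_\mu|\le C^{|\mu|}$, the tails of the last sum are uniformly small. By Lemma~\ref{mom}, it tends to $\sum_j\alpha^{2j}(2j-1)!!/(2j)!=e^{\alpha^2/2}$.

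For the distance, we truncate the eigenfunction expansion, as in Teyssier's method~\cite{Te}. The $\chi_\mu$ are orthonormal for the law $\phi^2$, and \eqref{frob} gives $\sum_{|\mu|=d}f^\mu\chi_\mu=\He_d(a)$. Thus $\He_d(a)$ has mean zero for $1\le d\le n$. As for the traces of Diaconis and Shahshahani~\cite{DS}, the moments of $a$ then converge to those of a standard normal variable $X$. The density $F=\sum u_\mu\chi_\mu$ is within $O(2^{-d_0})+o(1)$ of $\sum_{d\le d_0}\alpha^d\He_d(a)/d!$ in $L^2(\phi^2)$. Let $n\to\infty$, and then $d_0\to\infty$. The distance tends to
\[\tfrac12\,\mathbb E\,\bigl|e^{\alpha X-\alpha^2/2}-1\bigr|=\erf(|\alpha|/\sqrt8).\qquad\qed\]

The extreme values of $a$ are $\pm\Lambda$, and $\Lambda$ has order $N$. Fix $s$ and let $N\to\infty$, with no condition on $n/m$. By Theorem~\ref{free}, the total variation distance from the worst starting point at time $x=(\log\Lambda+s)/\gamma$ tends to
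\[\erf(e^{-s}/\sqrt8).\]
By Theorem~\ref{main}, at time $x=(2\log\Lambda+s)/\gamma$ the maximum and minimum of $P_x(\eta,\lambda)/\phi(\lambda)^2$ tend to $\exp(\pm e^{-s})$. The separation distance thus has a cutoff at twice the total variation time, with profile $1-\exp(-e^{-s})$.

\section{Open questions}

We have treated only $\tilde C_n$. Grabiner's formulas for $\tilde B_n$, $\tilde D_n$ and the circle are sums of similar determinants. Do they have uniform product formulas in the same range?

Theorem~\ref{free} is proved only in continuous time. Does the same factor $e^{\alpha^2/2}$ appear for a fixed number of coordinate or diagonal steps?

Our truncation requires $qN^2$ to be small compared with $N/L$. If $q$ is a small constant and $N\to\infty$, does $N^{-2}\log F$ converge, and is the limit given by the diagrams for which \eqref{euler} is an equality?

\end{document}
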